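# An elementary proof of the Daners–Glück criterion for uniform eventual positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daners and Glück proved that a real $C_0$-semigroup on a Banach lattice is eventually compact and uniformly eventually strongly positive, provided that it and its dual are smoothing and its leading eigenvalue is of Perron–Frobenius type. We give a short, self-contained proof of the whole theorem. Compactness follows from an extremal argument with finite suprema that works in every vector lattice. No weak compactness, Dunford–Pettis property, representation theorem, measure theory or resolvent calculus is used.

## 1. The theorem

Let $E$ be a complex Banach lattice with real part $E_{\mathbb R}$ and positive cone $E_+$. For $u\in E_+$ put
$$E_u=\{f\in E: |f|\le cu\text{ for some }c\ge0\}.$$
The vector $u$ is *quasi-interior* if $E_u$ is dense in $E$. We write $f\gg_u0$ if $f\ge cu$ for some $c>0$. The same notation is used in the dual lattice $E'$. A functional $\varphi\in E'$ is *strictly positive* if $\varphi(f)>0$ for all nonzero $f\in E_+$. The operator $f\mapsto\varphi(f)u$ is denoted by $u\otimes\varphi$. A semigroup is *real* if it leaves $E_{\mathbb R}$ invariant.

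**Theorem** (Daners–Glück [6, Theorem 3.1]). *Let $(e^{tA})_{t\ge0}$ be a real $C_0$-semigroup on $E$ with $\sigma(A)\ne\emptyset$, and let $s=\sup\{\operatorname{Re}\lambda:\lambda\in\sigma(A)\}$. Let $u\in E_+$ be quasi-interior and let $\varphi\in E'_+$ be strictly positive. Assume:*

**(a)** *There are $t_1,t_2\ge0$ with $e^{t_1A}E\subseteq E_u$ and $(e^{t_2A})'E'\subseteq(E')_\varphi$.*

**(b)** *Every $\lambda\in\sigma(A)\setminus\{s\}$ has $\operatorname{Re}\lambda<s$. The space $\ker(s-A)$ is spanned by a vector $v\gg_u0$, and $\ker(s-A')$ contains a functional $\psi\gg_\varphi0$.*

*Then:*

**(i)** *The operator $e^{tA}$ is compact for all $t\ge2(t_1+t_2)$.*

**(ii)** *There are $t_0\ge0$ and $\varepsilon>0$ such that $e^{tA}\ge\varepsilon e^{st}\,(u\otimes\varphi)$ for all $t\ge t_0$.*

*In particular, the semigroup is uniformly eventually strongly positive with respect to $u$: we have $e^{tA}f\gg_u0$ for all $t\ge t_0$ and all nonzero $f\in E_+$.*

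In [6] the proof assumes $s=0$, and the factor $e^{st}$ is missing from the statement. Arora and Glück noted this and gave the correct form (ii) in [3, Section 3]. For $s\ge0$, (ii) implies the inequality printed in [6]. For $s<0$ the printed inequality is false, as the example $E=\mathbb C$, $A=-1$ shows.

## 2. Previous work and what is new

**Known proofs.** The hard part of the theorem is eventual compactness. The proof in [6] completes $E$ in the norm $\varphi(|f|)$ to obtain an AL-space. It then combines a weak compactness result [5, Lemma 2.1] with the Dunford–Pettis property of AL-spaces [12, Section 3.7]. This gives compactness from time $4(t_1+t_2)$ on. Convergence of the rescaled semigroup is deduced from the spectral theory of eventually compact semigroups [10, Corollary V.3.2] and a Perron–Frobenius theorem for poles of resolvents [7, Corollary 3.3].

Compactness can also be deduced from the domination theory of Dodds and Fremlin [9]. For instance, one can use the theorem of Aliprantis and Burkinshaw [1] that $R^3$ is compact whenever $0\le R\le K$ with $K$ compact. This moves the difficulty into a more general theorem.

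Later papers adapt the technique of [6] to local eventual positivity [2] and to eventual domination [3]. Dobrick [8] shows that without smoothing, individual eventual positivity need not be uniform, even for self-adjoint semigroups. The proof in [6] is the simplest proof of the full theorem that I know in the literature. I have not been able to consult the recent lecture notes [4], which also treat this subject.

**What is new.** The contribution is the proof, and chiefly the proof of the Lemma in Section 3. The statement of that lemma follows from the classical theories above. Here it is proved from the vector lattice axioms by a telescoping sum and the pigeonhole principle. The spectral part is also shortened, by writing down the limit projection directly and working on its kernel.

| Task | Proof in [6] | Present proof |
|---|---|---|
| Setting | The Banach lattices $E$, $E_u$, $(E')_\varphi$ and a completion of $E$ | Two inequalities in $E$ |
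| Compactness | Order continuous norms, weak compactness, the Dunford–Pettis property | A nearly extremal finite set |
| Convergence | Poles, spectral projections, [7, Corollary 3.3], [10, Corollary V.3.2] | Eigenvalues of one compact operator |
| Compact from time | $4(t_1+t_2)$ | $2(t_1+t_2)$ |

Beyond the basic rules for lattices and $C_0$-semigroups, we use only these textbook facts:

- Baire's theorem, and the fact that weakly bounded sets are bounded.
- Every nonzero spectral value of a compact operator is an eigenvalue with a finite-dimensional eigenspace.
- If the spectrum of a bounded operator $K$ lies in the open unit disc, then $\|K^n\|\to0$.

**Borrowed ideas.** The two estimates in Step 1 below and the factorisation in Step 4 come from [6], and are proved again here. Step 3 uses the standard argument relating eigenvalues of a semigroup to those of its generator. Choosing a nearly extremal finite object is the familiar energy increment idea from regularity lemmas; see for example [11].

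## 3. A lemma on vector lattices

In a real vector lattice, finite suprema commute with translations, and $|y|=y\vee(-y)$. Hence
$$(x+y)\vee(x-y)=x+|y|,\qquad |x+y|+|x-y|=2(|x|\vee|y|).\tag{1}$$
For the second identity, note that its left side is the supremum of the four vectors $\pm(x+y)\pm(x-y)$, which are $\pm2x$ and $\pm2y$.

**Lemma.** *Let $X$ be a real vector lattice, let $u\in X_+$, and let $\varphi$ be a positive linear functional with $\varphi(u)=1$. Put $p(f)=\varphi(|f|)$. Let $S\colon X\to X$ be linear with*
$$|Sf|\le p(f)\,u\qquad(f\in X).$$
*Then the image under $S$ of $[-u,u]=\{f:|f|\le u\}$ is totally bounded for the seminorm $p$.*

*Proof.* Fix $m\in\mathbb N$ and put $\delta=1/(2m+1)$. We split $[-u,u]$ into finitely many classes whose images have $p$-diameter at most $5\delta$. Since $m$ is arbitrary, this suffices.

*Flattening $p$.* Average $p$ along $u$:
$$q(h)=\delta\sum_{j=-m}^{m}p(h+ju).$$
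The function $q$ is convex, and $q\ge p$ because $p$ is convex. Let $h\in X$ and $|f|\le u$, and write $a_j=p(h+ju)$. The second identity in (1) gives $|x+f|+|x-f|\le|x+u|+|x-u|$ for every $x$. Take $x=h+ju$, apply $\varphi$, and average over $j$:
$$q(h+f)+q(h-f)-2q(h)\le\delta\sum_{j=-m}^{m}(a_{j+1}+a_{j-1}-2a_j)\le2\delta.\tag{2}$$
The last inequality holds because the sum telescopes to $(a_{m+1}-a_m)+(a_{-m-1}-a_{-m})$, and each bracket is at most $p(u)=1$.

*Choosing the classes.* For a nonempty finite set $H\subseteq X$ put
$$J(H)=\varphi\Big(\sup_{h\in H}Sh\Big)-\max_{h\in H}q(h).$$
Since $Sh\le q(h)u$ for every $h$, we always have $J(H)\le0$. So we can fix $H$ with $J(H)\ge\sup J-\delta$.

The finitely many functions $f\mapsto q(h+f)$, $h\in H$, are bounded on $[-u,u]$, because $0\le q(h+f)\le q(h)+1$ there. Split $[-u,u]$ into finitely many classes such that each of these functions varies by at most $\delta$ on each class.

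*Estimating the diameter.* Let $f,g$ lie in the same class, and put $d=(f-g)/2$. For $h\in H$, convexity and (2) give
$$2q(h+d)\le q(h+f)+q(h-g)\le q(h+g)+q(h-g)+\delta\le2q(h)+3\delta.$$
Exchanging $f$ and $g$ gives the same bound for $2q(h-d)$.

Now replace $H$ by $(H+d)\cup(H-d)$. By the first identity in (1), the first term of $J$ increases by exactly $\varphi(|Sd|)=p(Sd)$. We have just seen that the maximum of $q$ increases by at most $3\delta/2$. By the choice of $H$, the value of $J$ increases by at most $\delta$. Therefore $p(Sd)-3\delta/2\le\delta$, that is, $p(Sf-Sg)\le5\delta$. ∎

## 4. Proof of the theorem

Replacing $A$ by $A-s$, we may assume that $s=0$. Write $T_t=e^{tA}$ and $\tau=t_1+t_2$.

Since $\sigma(A)\neq\emptyset$, we have $E\ne\{0\}$, so $u\ne0$. Thus $\varphi(u)>0$, and (b) gives $\psi(v)>0$. Rescale $\varphi$ and $\psi$ so that $\varphi(u)=\psi(v)=1$. Put $p(f)=\varphi(|f|)$ and $P=v\otimes\psi$. Since $v\gg_u0$ and $\psi\gg_\varphi0$, there is $\varepsilon>0$ with
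$$P\ge2\varepsilon\,(u\otimes\varphi).\tag{3}$$
From $Av=0$ and $A'\psi=0$ we get $T_tv=v$ and $\psi\circ T_t=\psi$. Hence $T_tP=PT_t=P$ for all $t\ge0$.

**Step 1. There are $a,b>0$ such that**
$$|T_{t_1}f|\le a\|f\|\,u\qquad\text{and}\qquad\|T_{t_2}f\|\le b\,p(f)\qquad(f\in E).\tag{4}$$

By (a), the closed sets $\{f:|T_{t_1}f|\le nu\}$, $n\in\mathbb N$, cover $E$. By Baire's theorem, one of them has an interior point. Being convex and symmetric, it contains a ball around $0$. This gives the first estimate.

By (a) again, for each $x'\in E'$ there is $c\ge0$ such that
$$|x'(T_{t_2}f)|\le|T_{t_2}'x'|(|f|)\le c\,p(f)\qquad(f\in E).$$
So the set $\{T_{t_2}f:p(f)\le1\}$ is weakly bounded, hence bounded. This gives the second estimate.

**Step 2. The operator $T_{2\tau}$ is compact.**

By (4), we have $|T_\tau f|\le ab\,p(f)u$. So the Lemma applies to $T_\tau/(ab)$ on $E_{\mathbb R}$. Let $B$ be the closed unit ball of $E_{\mathbb R}$, and write $T_{2\tau}=T_{t_2}T_\tau T_{t_1}$.

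By (4), $T_{t_1}$ maps $B$ into $a[-u,u]$. By the Lemma, $T_\tau$ maps this interval to a $p$-totally bounded set. By (4), $T_{t_2}$ maps that set to one that is totally bounded in norm.

The unit ball of $E$ lies in $B+iB$, so $T_{2\tau}$ is compact. The semigroup law now gives (i).

**Step 3. We have $\|T_t-P\|\to0$ as $t\to\infty$.**

The closed subspace $F=\ker\psi=(I-P)E$ is invariant under the semigroup. Fix $r>2\tau$, and let $K$ be the compact operator $T_r|_F$.

Let $\mu\ne0$ be a spectral value of $K$. Then $N=\ker(\mu-K)$ is nonzero, finite-dimensional and invariant under every $T_t$. On $N$ the semigroup is a matrix semigroup, whose generator $A|_N$ has an eigenvector. So there are $0\ne w\in N$ and $\lambda\in\mathbb C$ with $Aw=\lambda w$, and then $\mu=e^{r\lambda}$.

We have $\lambda\ne0$, because $\ker A=\mathbb Cv$ meets $F$ only in $0$. By (b), $\operatorname{Re}\lambda<0$, so $|\mu|<1$. It follows that $\|K^n\|\to0$.

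Writing $t=nr+\theta$ with $0\le\theta<r$, we have $T_t-P=T_\theta K^n(I-P)$. This tends to $0$ in norm as $t\to\infty$, since the operators $T_\theta$ are uniformly bounded.

**Step 4. Positivity.**

For $t\ge\tau$ we have $T_t-P=T_{t_1}(T_{t-\tau}-P)T_{t_2}$. So (4) gives
$$|T_tf-Pf|\le ab\,\|T_{t-\tau}-P\|\,\varphi(f)\,u\qquad(f\in E_+).$$
By Step 3 there is $t_0\ge\tau$ such that $ab\,\|T_{t-\tau}-P\|\le\varepsilon$ for all $t\ge t_0$. For such $t$ and all $f\in E_+$, the vector $T_tf-Pf$ is real, so (3) yields
$$T_tf\ge Pf-\varepsilon\varphi(f)u\ge\varepsilon\varphi(f)u.$$
This is (ii). The last assertion of the theorem follows because $\varphi$ is strictly positive. ∎
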